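\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pp}{\mathbb P}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Deformations and the bicanonical map]{Deformations of surfaces with
$K^2\geq 10$ and nonbirational bicanonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which minimal irregular surfaces with $K^2\geq 10$ and
nonbirational bicanonical map can be deformed to surfaces whose bicanonical
map is birational. They form nine infinite series. For all the others,
nonbirationality is a property of the underlying oriented $4$-manifold.

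For regular surfaces we settle the question of small deformations when
$10\leq K^2\leq 5\chi-32$.
\end{abstract}

\maketitle

Let $S$ be a minimal complex surface of general type. If $S$ has a fibration
$f:S\to B$ in curves of genus $2$, its bicanonical map $\varphi_{2K}$ is not
birational; this is called the {\em standard case}. After the work of Bombieri
\cite{bom} and Reider \cite{R}, no other case occurs when $K_S^2\geq 10$.

Much work has gone into classifying the exceptions with $K_S^2\leq 9$ and
locating them in the moduli space. For example, Borrelli \cite{Bo} showed that
the surfaces with $p_g=q=1$, $K_S^2=8$ and nonbirational bicanonical map are
those described by Polizzi \cite{Po}, and these fill three components of the
moduli space. Here we ask the corresponding question in the unbounded range
$K_S^2\geq 10$: do the surfaces with nonbirational bicanonical map fill whole
components, or can they be specializations of surfaces on which
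$\varphi_{2K}$ is birational?

The fibration survives every deformation if $B$ has genus at least $2$, or if
$f$ is the Albanese fibration (cf. \cite{C1}, \cite{C2}). Moduli spaces of
genus $2$ fibrations were studied by Seiler \cite{Sei}, \"Onsiper \cite{On},
M\"oller \cite{Mo} and, for an elliptic base, by Kaya \cite{Ka}. On the other
hand, for small invariants a genus $2$ pencil may disappear under deformation.
This happens for Horikawa's numerical quintics \cite{H1}, for surfaces with
$p_g=q=2$ and $K^2=4,5$ (\cite{CM}, \cite{PP}), and for surfaces with
$p_g=K^2=1$ \cite{CR}. The analogous problem for canonical double covers is
treated in \cite{GGP}.

The obstruction to carrying $f$ along with a deformation of $S$ lies in the
space $\Hom(f_*\omega_{S/B},T_B)$. Our main result says that, under the
hypotheses below, the fibration can be destroyed as soon as this space is
nonzero. No assumption is made on the singular fibers.

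\begin{theorem}\label{main}
Let $S$ be a minimal surface of general type with $K_S^2\geq 10$ and
nonbirational bicanonical map, and let $f:S\to B$ be its genus $2$ fibration.
Assume that $q>0$ or that $K_S^2\leq 5\chi-32$. Then $S$ has arbitrarily small
deformations with birational bicanonical map if and only if
$$\Hom(f_*\omega_{S/B},T_B)\neq 0 .$$
\end{theorem}

For irregular surfaces this leads to a complete classification (Theorem
\ref{main2}). The surfaces which lose their fibration form nine infinite
series. Five of them have $q=2$ and
$$K^2/\chi\ =\ 4,\quad 5,\quad 11/2,\quad 29/5,\quad 6,$$
and each surface in these five lies on a divisor of a component of dimension
$12\chi-2K^2+2$. For regular surfaces we find that the line $K^2=4\chi-16$ is
the exact threshold at which deformation invariance fails (Theorem
\ref{main3}). For regular surfaces with $K^2>5\chi-32$ we prove only the
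``only if'' part of Theorem \ref{main}; the converse is left open.

\bigskip

In each case we map $S$ to a surface $Y$ with a genus $1$ fibration, and
deform $S$ together with $Y$ in a direction in which the fibration of $Y$
disappears. Section \ref{sec1} collects the tools. In Section \ref{sec2} we
treat first the irregular case, where $Y$ comes from the Albanese map, and
then the regular case, where $Y$ is produced by the vanishing of two
semi-invariants of the binary sextic. Theorem \ref{main} and its applications
are proved in Section \ref{sec3}.

\subsection{Notation}
We write $q=q(S)$ and $\chi=\chi(\calO_S)$. For a relatively minimal genus $2$
fibration $f:S\to B$, we let $F$ be a general fiber and $b$ the genus of $B$,
and we put
$$V=f_*\omega_{S/B},\qquad \chi_f=\deg V=\chi+1-b,\qquad K_f^2=K_S^2+8(1-b).$$
The bundle $V$ is nef and $h^0(V^\vee)=q-b$. Moreover $q\leq b+2$, with
equality only if $S\cong F\times B$ (cf. \cite{Be}). By adjunction, $f$ has no
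multiple fibers.

The Kuranishi space of $S$ is $\Def(S)$. Its map to the moduli space has
finite fibers. The cohomology of a small deformation is always identified with
that of the central fiber. A class of surfaces {\em has at most $k$ moduli} if
it is contained in a countable union of subvarieties of dimension at most $k$
of the moduli space.

\section{Useful facts}\label{sec1}

\begin{lemma}\label{class}
Let $S$ be a minimal surface with $K_S^2\geq 10$ and a genus $2$ fibration
$f:S\to B$. If a sufficiently small deformation of $S$ has nonbirational
bicanonical map, then it has a unique genus $2$ fibration, the class of whose
fiber in $H^2(S,\mathbb Q)$ is $F$, and whose base has genus $b$.
\end{lemma}
\begin{proof}
A genus $2$ fibration exists by \cite{R}. Let $F_n$ be the fiber class of such
a fibration on $S_{s_n}$, where $s_n\to 0$. Then $F_n^2=0$ and $K\cdot F_n=2$.
Change the sign of the intersection form on
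$K^\perp\cap H^{1,1}(S_{s_n})$. This gives a convergent sequence of Euclidean
norms on $H^2(S,\mathbb R)$, for which $\|F_n\|^2=8/K_S^2$. So the $F_n$ take
finitely many values, and a value $F'$ taken infinitely often has type $(1,1)$
on $S$. By the index theorem,
$$0\leq 2(F\cdot F')K_S^2\leq (K_S\cdot (F+F'))^2=16 .$$
Hence $F\cdot F'=0$, and so $F'=F$.

The class of the fiber determines the fibration. It also determines the genus
of the base, because $f^*H^1(B,\mathbb Q)$ is the radical of the form
$(u,v)\mapsto u\cup v\cup F$.
\end{proof}

\begin{proposition}[cf. \cite{H2}, part III, Theorem 8.1]\label{stable}
If $\Hom(V,T_B)=0$, then $f$ extends to every small deformation of $S$.
\end{proposition}

Indeed, for a map onto a curve, Horikawa's theorem requires the surjectivity
of $H^1(T_B)\to H^1(f^*T_B)$. The cokernel of this map is
$H^0(R^1f_*\calO_S\otimes T_B)=\Hom(V,T_B)$.

\begin{proposition}[cf. \cite{H2}, parts I and II, and \cite{Ser}, \S 3.4]
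\label{count}
Let $\alpha:S\to Y$ be a generically finite morphism from a smooth surface of
general type onto a smooth surface, and let $\{Y_t\}_{t\in T}$ be a
deformation of $Y$ with $T$ smooth. Let $\calD$ be the germ at $\alpha$ of the
space of triples
$$(s,t,\alpha'),\qquad s\in\Def(S),\quad t\in T,\quad \alpha':S_s\to Y_t .$$
Then every irreducible component of $\calD$ has dimension at least
$$\dim T+\chi(\alpha^*T_Y)+10\chi-2K_S^2 .$$
\end{proposition}
\begin{proof}
The map $T_S\to\alpha^*T_Y$ is injective, and its cokernel $N$ is supported in
dimension at most $1$. Consider a small extension of Artin rings over $T$,
with kernel $I$. A deformation of $(S,\alpha)$ lifts locally on $S$, the local
liftings have no automorphisms, and they form a torsor under $N\otimes I$.
Thus $H^0(N)$ is the tangent space and $H^1(N)$ an obstruction space for
$\calD\to T$. It follows that $\calD$ is cut out in $H^0(N)\times T$ by at
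most $h^1(N)$ equations. Finally $\chi(N)=\chi(\alpha^*T_Y)-\chi(T_S)$ and
$\chi(T_S)=2K_S^2-10\chi$.
\end{proof}

Suppose that $q=b+1$, and let $E$ be the kernel of $\Alb(S)\to\Alb(B)$. The
Albanese map sends $F$ onto a translate of the elliptic curve $E$, with some
degree $d\geq 2$. Since $f$ has no multiple fibers, $F\to E$ does not factor
through a nontrivial isogeny. One says that $f$ has {\em type} $(E,d)$. Let
$X(d)$ be the modular curve of full level $d$. For $d\geq 3$ its genus is
$1+(d-6)\Delta_d$, where
$$\Delta_d=\frac{d^2}{24}\prod_{p\mid d}\Big(1-\frac1{p^2}\Big).$$

\begin{proposition}[Xiao \cite{X}, \S 3; cf. also \cite{Mo}, \cite{Ka}]
\label{xiao}
For every elliptic curve $E$ and every $d\geq 3$ there is a semistable genus
$2$ fibration $S(E,d)\to X(d)$ with the following property. The fibrations of
type $(E,d)$ with $\chi_f>0$ are exactly the relatively minimal models of its
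pull backs by finite morphisms $\psi:B\to X(d)$. If $\deg\psi=n$, then
$$\chi_f=nd\Delta_d,\qquad K_f^2=n(7d-6)\Delta_d .$$
\end{proposition}

The next statement is a reformulation of the description of the relative
canonical algebra in \cite[\S 4]{CP}.

\begin{proposition}\label{sextic}
Let $f:S\to B$ be a relatively minimal genus $2$ fibration. There are an
effective divisor $\tau$ on $B$ of degree $K_f^2-2\chi_f$ and a section
$$\phi\in H^0\big(\Sym^6V\otimes(\det V)^{-2}\otimes\calO_B(\tau)\big)$$
whose zeros on the generic fiber of $\pp(V)$ are the six distinct branch
points of the canonical map. Near a point of $\tau$, with local equation $w$,
we have up to a unit
\begin{equation}\label{local}
\phi=Q^3+w^2QG_4+w^3G_6,
\end{equation}
where $Q,G_4,G_6$ are binary forms of degrees $2,4,6$ with regular
coefficients.
\end{proposition}
\begin{proof}
By \cite{CP}, the cokernel of $\Sym^2V\to f_*\omega_{S/B}^2$ is $\calO_\tau$,
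with $\tau$ of the stated degree. The part of $f_*\omega_{S/B}^3$ invariant
under the hyperelliptic involution is $\det V\otimes\calO_B(\tau)$; let
$\zeta$ be a local generator of it. Away from $\tau$, the square $\zeta^2$ is
a sextic form in a basis $x_0,x_1$ of $V$. At a point of $\tau$ there is a
further generator $y$ of degree $2$, with $wy=Q(x_0,x_1)$, and $\zeta^2$ is a
form of weight $6$ in $x_0,x_1,y$ in which the coefficient of $y^3$ is a unit.
After adding a quadratic form to $y$, we have $\zeta^2=y^3+G_4y+G_6$ up to a
unit. We take $\phi=w^3\zeta^2$.
\end{proof}

\begin{lemma}\label{ade}
Let $Y\to B$ be a relatively minimal genus $1$ fibration with general fiber
$E$, and let $C\subset Y$ be a reduced curve with $C\cdot E=2$. Then a double
cover of $Y$ branched along $C$ has at most rational double points.
\end{lemma}
\begin{proof}
It suffices to show that every singular point $P$ of $C$ is a double point, or
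a triple point with at least two distinct tangents. Write $C=C_h+C_v$, where
$C_h$ is horizontal and $C_v$ is vertical. If $P\notin C_h$, the claim follows
from Kodaira's list of singular fibers.

Let $P\in C_h$ and let $E_P$ be the fiber through $P$. Then
$$m_P(C_h)\,m_P(E_P)\leq (C_h\cdot E_P)_P\leq 2 .$$
So $m_P(C)\leq 3$. If $m_P(C)=3$, then $P\in C_v$ and both inequalities are
equalities. Hence $C_h$ and $C_v$ have no common tangent at $P$.
\end{proof}

\section{Deformations which destroy the fibration}\label{sec2}

In this section $S$ is a minimal surface of general type with $K_S^2\geq 10$
and a genus $2$ fibration $f:S\to B$.

\subsection{The case when $S$ is irregular}
Assume that $b\leq 1$ and $q=b+1$, and let $(E,d)$ be the type of $f$. Put
$$Y=\Alb(S)\ \text{ if } b=1,\qquad\quad Y=E\times\pp^1\ \text{ if } b=0 .$$
In both cases $f$ factors through a morphism $\alpha:S\to Y$ of degree $d$,
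and the fibers of $Y\to B$ are copies of $E$. We set
$$r=12\chi-2K_S^2-6(1-b).$$

\begin{lemma}\label{moduli}
We have $d\leq 5+b$ and $K_f^2=(7-6/d)\chi_f$. The surfaces as above with
given $b,\chi,K^2$ and $E$ have at most $r$ moduli. If $b=1$, $d\leq 5$ and
$Y\to B$ is also given, they have at most $r-1$ moduli.
\end{lemma}
\begin{proof}
Note that $\chi_f\geq\chi>0$. Once the formula for $K_f^2$ is proved, $d$ is
determined by $b,\chi,K^2$. So we may treat each $d$ separately.

Suppose $d\geq 3$. By Proposition \ref{xiao} the formula holds, and $S$ is
determined by $E$ and by a cover $\psi:B\to X(d)$ of degree
$n=\chi_f/d\Delta_d$. Since $g(X(d))\leq b$, we get $d\leq 5+b$. The
ramification divisor of $\psi$ has degree
$$2b-2+2n(6-d)\Delta_d=2b-2+12\chi_f-2K_f^2=r,$$
so these covers depend on at most $r$ parameters. If $b=1$ and $d\leq 5$, then
$X(d)\cong\pp^1$ and $r=2n$. The maps of degree $n$ from a fixed $B$ to
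$\pp^1$, modulo translations, depend on $2n-1$ parameters.

Suppose $d=2$. The Stein factorization of $\alpha$ is a double cover $X\to Y$
branched along a reduced curve in a system $|2L|$, with $L\cdot E=1$. By Lemma
\ref{ade}, $X$ has at most rational double points.

If $b=1$, then $L$ is ample, $\chi=L^2/2$ and $K_S^2=4\chi$, so $r=4\chi$. The
abelian surface $Y$ is determined by $E$ and $B$ up to countably many choices.
Up to translation there are countably many $L$, and $\dim|2L|=r-1$.

If $b=0$, then $L=\calO_E(P)\boxtimes\calO_{\pp^1}(m)$ with $m\geq 3$. Thus
$\chi=m-1$, $K_S^2=4m-8$ and $r=4m-2$. The branch curves depend on
$1+\dim|2L|=r+4$ parameters, and the $4$-dimensional group
$\mathrm{Aut}^0(Y)$ acts on them with finite stabilizers.
\end{proof}

\begin{proposition}\label{q2}
Suppose $b=1$ and $q=2$. Then every irreducible component of $\Def(S)$ has
dimension $12\chi-2K_S^2+2$, and the surfaces with nonbirational bicanonical
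map form a divisor in it. If $d\leq 5$, the Albanese variety of a very general
member of any component has Picard number one.
\end{proposition}
\begin{proof}
We apply Proposition \ref{count} to the universal deformation of the complex
torus $Y$, whose base $T$ has dimension $4$. Since $\chi(\alpha^*T_Y)=2\chi$,
every component of $\calD$ has dimension at least $r+4$.

A deformation $\alpha':S_s\to Y_t$ of $\alpha$ induces an isomorphism on
$H^1(\,\cdot\,,\mathbb Z)$, so it is an Albanese map. Hence $t=t(s)$ is
determined by $s$, and $\alpha'$ is determined up to translation. Thus
$\calD_{\rm red}\cong\Def(S)_{\rm red}\times(\mathbb C^2,0)$, and every
component of $\Def(S)$ has dimension at least $r+2$.

Let $\Sigma\subset\Def(S)$ be the locus where the class of $E$ has type
$(1,1)$ on $Y_{t(s)}$. It is defined by one equation. For $s\in\Sigma$ this
class is represented by an elliptic curve $E_s$ in the abelian surface
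$Y_{t(s)}$. The fibers of $S_s\to Y_{t(s)}/E_s$ have class $F$, so they are
curves of genus $2$. Conversely, if $S_s$ has nonbirational bicanonical map,
then $F$ has type $(1,1)$ on $S_s$ by Lemma \ref{class}, and so does
$\alpha_*F=dE$ on $Y_{t(s)}$. Therefore $\Sigma$ is the locus where
$\varphi_{2K}$ is nonbirational.

By Lemma \ref{moduli}, with $E$ allowed to vary, $\dim\Sigma\leq r+1$. So
$\Sigma$ contains no component of $\Def(S)$. It then cuts a divisor on each
component, and each component has dimension exactly $r+2$.

Finally let $d\leq 5$. The map $s\mapsto t(s)$ takes values in the smooth
threefold $T'\subset T$ on which the ample class $\alpha_*K_S$ has type
$(1,1)$. By Lemma \ref{moduli}, its fiber over $0$ has dimension at most
$r-1$. So each component of $\Def(S)$ maps to $T'$ by an open map, and the
last assertion follows.
\end{proof}

\begin{proposition}\label{q1}
Suppose $b=0$ and $q=1$. Then $S$ has arbitrarily small deformations with
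birational bicanonical map.
\end{proposition}
\begin{proof}
Let $T$ be a disc around $0$ in $\Pic^0(E)$ and let
$Y_t=\pp(\calO_E\oplus t)$, so that $Y_0=Y$. Here
$\alpha^*T_Y=\calO_S\oplus\calO_S(2F)$ has Euler characteristic $2\chi-2$.
Proposition \ref{count} gives
$$\dim\calD\geq 12\chi-2K_S^2-1=r+5 .$$

Suppose that all small deformations of $S$ have nonbirational bicanonical map,
and let $(s,t,\alpha')\in\calD$. By Lemma \ref{class}, $S_s$ has a genus $2$
fibration with fiber class $F$. The images of its fibers cover $Y_t$, and
their class is a multiple of the class of the two disjoint sections of
$Y_t\to E$. A general such image therefore dominates $E$ and misses both
sections. So $t$ becomes trivial on a finite cover of $E$, that is, $t$ is a
torsion point.

The function $t$ thus takes only countably many values on $\calD$, so it
vanishes identically on $\calD_{\rm red}$. Then $\alpha':S_s\to E\times\pp^1$
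is the product of an Albanese map and of the unique genus $2$ fibration of
$S_s$. For given $s$ it depends on at most $4$ parameters. By Lemma
\ref{moduli} we get $\dim\calD\leq r+4$, a contradiction.
\end{proof}

\subsection{The case when $S$ is regular}
Now let $q=0$. Then $B=\pp^1$ and
$$V=\calO(a)\oplus\calO(c),\qquad 1\leq a\leq c,\qquad a+c=\chi+1 .$$
The condition $\Hom(V,T_B)\neq 0$ means that $a\leq 2$. Part $(1)$ of the next
lemma is contained in \cite[Th\'eor\`eme 2.2]{X}; it comes out of the proof of
part $(2)$.

\begin{lemma}\label{biell}
Suppose $a\leq 2$.
\begin{enumerate}
\item We have $K_S^2\geq 4\chi-4-6a$.
\item If $K_S^2<5\chi-3-14a$, then $S$ has an involution over $B$ whose
anti-invariant part on $V$ is the summand $\calO(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_0,x_1$ be local generators of $\calO(a)$ and $\calO(c)$, and write the
sextic of Proposition \ref{sextic} as
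$$\phi=\sum_{i=0}^6\binom 6i p_i\,x_0^{6-i}x_1^i .$$
Put $\delta=\deg\tau$ and $z=\delta+4a-2c$. Then $p_i$ is a section of
$\calO(z+i(c-a))$, and
\begin{equation}\label{K2}
K_S^2=2a+2c+\delta-8=4\chi-4-6a+z .
\end{equation}
In \eqref{local} we write $Q=q_0x_0^2+q_1x_0x_1+q_2x_1^2$ and
$G_4=\sum g_ix_0^{4-i}x_1^i$.

Suppose $p_0=0$. Then $p_1\neq 0$, because the generic sextic has distinct
roots. At a point of $\tau$, the vanishing of the coefficient of $x_0^6$ in
\eqref{local} is an integral equation for $q_0/w$, so $w$ divides $q_0$. The
coefficient of $x_0^5x_1$ is congruent to $3q_0^2q_1$ modulo $w^2$, so $w^2$
divides $p_1$. Hence $z+c-a\geq 2\delta$, that is $\delta+c\leq 3a$. By
\eqref{K2} this gives $K_S^2\leq 8a-8\leq 8$, which is excluded. Therefore
$p_0\neq 0$ and $z\geq 0$. This proves $(1)$.

\smallskip

For $(2)$ we use the classical semi-invariants
\begin{align*}
U_3&=p_0^2p_3-3p_0p_1p_2+2p_1^3,\\
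U_5&=p_0^2p_5-5p_0p_1p_4+2p_0p_2p_3-6p_1p_2^2+8p_1^2p_3 .
\end{align*}
They are unchanged by the substitutions $x_0\mapsto x_0+\lambda x_1$, and
$U_j$ is a section of $\calO(3z+j(c-a))$.

\smallskip

{\bf Claim.} {\em The section $U_3$ vanishes on $2\tau$. If $U_3=0$, then
$p_0U_5$ vanishes on $3\tau$.}

\smallskip

A general quadratic form becomes even in $x_0$ after a substitution as above.
So the polynomials $U_3,U_5$ vanish on all cubes of quadratic forms. Let $P_j$
be the derivative of $U_j$ at $Q^3$ in the direction $QG_4$. By \eqref{local}
we have, up to a unit,
$$U_j\equiv w^2P_j \pmod{w^3},\qquad\quad p_0\equiv q_0^3\pmod w .$$
This gives the first assertion. When $q_1=0$, a direct computation shows that
$$P_3=\tfrac1{20}\,q_0^6\,(q_0g_3-q_2g_1),\qquad
P_5=\tfrac{14}{75}\,q_0^5q_2\,(q_0g_3-q_2g_1).$$
By invariance under the substitutions, we obtain the polynomial identity
$$q_0^2P_5=\tfrac{14}{15}\,(4q_0q_2-q_1^2)\,P_3 .$$
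If $U_3=0$, then $w$ divides $P_3$, hence $q_0^2P_5$, hence $p_0P_5$. The
claim follows.

\smallskip

Recall that $\delta=z+2c-4a$. If $U_3\neq 0$, the claim gives
$3z+3(c-a)\geq 2\delta$, that is $z\geq c-5a$. If $U_3=0$ and $U_5\neq 0$, it
gives $4z+5(c-a)\geq 3\delta$, that is $z\geq c-7a$. But by \eqref{K2} the
hypothesis of $(2)$ says that $z<c-7a$. So $U_3=U_5=0$.

Over the field $\mathbb C(B)$ we can make $p_1=0$ by a substitution
$x_0\mapsto x_0+\lambda x_1$, and then $p_3=p_5=0$. So
$(x_0,x_1)\mapsto(x_0,-x_1)$ lifts to two involutions of the generic fiber of
$f$, which differ by the hyperelliptic involution. One of them acts on the
differentials by $x_0\mapsto x_0$, $x_1\mapsto-x_1$. It extends to $S$ because
$S$ is minimal.
\end{proof}

In the next proposition the branch curve may be disconnected, and then
$H^1(2L)$ need not vanish. We get around this by deforming the connected
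components one at a time.

\begin{proposition}\label{double}
Let $Y\to\pp^1$ be a relatively minimal genus $1$ fibration without multiple
fibers, with $\chi(\calO_Y)=1$ or $2$. Suppose that $\chi\geq 5$ and that $f$
factors through a rational map $S\dashrightarrow Y$ of degree $2$. Then $S$
has arbitrarily small deformations with birational bicanonical map.
\end{proposition}
\begin{proof}
Let $E$ be a general fiber of $Y$, and let $X\to Y$ be the normalization of
$Y$ in the function field of $S$. Its branch curve $C\in|2L|$ is reduced and
$C\cdot E=2$. By Lemma \ref{ade}, $X$ has at most rational double points. Let
$C_0,\dots,C_k$ be the connected components of $C$. Since $q(Y)=0$ and each
$C_i$ is reduced and connected,
\begin{equation}\label{van}
H^1(K_Y+C_i)=H^2(K_Y+C_i)=0 .
\end{equation}

We will construct a deformation $\{Y_t\}$ of $Y$ over a disc such that
\begin{itemize}
\item[$(\dagger)$] the line bundle $L$ and all the curves $C_i$ extend to the
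family;
\item[$(\ddagger)$] for very general $t$, the surface $Y_t$ is not covered by
irreducible curves whose class is a multiple of $E$.
\end{itemize}

This suffices. By $(\dagger)$ we get a family of double covers $X_t\to Y_t$,
with rational double points for small $t$. After a base change we resolve them
simultaneously and contract the $(-1)$-curves in the family. This yields a
deformation $\{S_t\}$ of $S$. If $S_t$ has nonbirational bicanonical map, then
by Lemma \ref{class} it has a fibration with fiber class $F$. These fibers
push forward to cycles of class $2E$ on $Y_t$. By $(\ddagger)$, this does not
happen for very general $t$.

\smallskip

Suppose $\chi(\calO_Y)=2$, so that $Y$ is a $K3$ surface. Then
$\chi=4+C^2/8$, whence $C^2\geq 8$. By the index theorem exactly one
component, say $C_0$, has positive square, and the others have square $-2$. In
particular $C_0^2\geq 8$.

We claim that $E$ is not in the span of the $C_i$ in $H^2(Y,\mathbb Q)$.
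Otherwise, since the $C_i$ are orthogonal,
$$0=E^2=\frac{(E\cdot C_0)^2}{C_0^2}-\frac12\sum_{i\geq 1}(E\cdot C_i)^2 .$$
Here $E\cdot C_0>0$ and $\sum_{i\geq 0} E\cdot C_i=2$. So the right hand side
is either $4/C_0^2$ or $1/C_0^2-1/2$, and neither is zero.

By the local Torelli theorem there is thus a deformation of $Y$ over a disc on
which all the $C_i$ remain of type $(1,1)$, while $E$ does not for $t\neq 0$.
This gives $(\ddagger)$. The line bundles $\calO_Y(C_i)$ and $L$ extend, and
by \eqref{van} the curves $C_i$ extend too. This gives $(\dagger)$.

\smallskip

Suppose $\chi(\calO_Y)=1$, so that $Y$ is rational and $K_Y=-E$. Then $Y$ is
obtained from $\pp^2$ by blowing up successively nine points $P_1,\dots,P_9$
on the strict transforms of a smooth cubic, which we identify with $E$. Given
$u\in\mathbb C^9$, let $Y_t$ be obtained in the same way from the points
$P_j+tu_j$ of $E$. All line bundles on $Y$ extend to this family, and $E$
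remains an anticanonical curve.

Let $h$ be the class of a line and $e_1,\dots,e_9$ the exceptional classes. If
the class $M=mh-\sum m_je_j$ has trivial restriction to $E$ on $Y$, then its
restriction to $E$ on $Y_t$ is the point $-t\sum m_ju_j$ of $\Pic^0(E)$. This
applies to $M=E$ and to every $C_i$ contained in a fiber. Since
$3m=\sum m_j$, such a class is determined by the vector $(m_j)$.

A component $C_i$ contained in a fiber is not the whole support of that fiber,
because the horizontal part of $C$ meets every fiber. So these components span
a negative definite subspace, and together with $E$ they are linearly
independent. We can therefore choose $u$ so that $\sum m_ju_j$ is zero for
each of them and nonzero for $E$.

For very general $t$ the normal bundle of $E$ in $Y_t$ is then not torsion. An
irreducible curve different from $E$ whose class is a multiple of $E$ would be
disjoint from $E$, and would force this bundle to be torsion. This proves
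$(\ddagger)$.

It remains to extend the curves $C_i$. If $C_i$ has a horizontal component,
then $H^1(\calO_Y(C_i))\cong H^1(\calO_{C_i}(C_i))$ is dual to
$H^0(\calO_{C_i}(-E))$. This space is zero, because $C_i$ is reduced,
connected and meets $E$. So $C_i$ extends. If $C_i$ is contained in a fiber,
our choice of $u$ gives for every $t$ an exact sequence
$$0\to\calO_{Y_t}(K_{Y_t}+C_i)\to\calO_{Y_t}(C_i)\to\calO_E\to 0 .$$
By \eqref{van} and semicontinuity, $h^0(\calO_{Y_t}(C_i))$ is constant near
$t=0$. So $C_i$ extends in this case too, and $(\dagger)$ holds.
\end{proof}

\section{Conclusion}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Hom(V,T_B)=0$, then by Proposition \ref{stable} every small deformation
of $S$ presents the standard case. This holds without any assumption on $q$ or
$\chi$.

Assume $\Hom(V,T_B)\neq 0$. Since $V$ is nef, $b\leq 1$. In particular $S$ is
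not $F\times B$, so $q\leq b+1$. If $b=1$, then $q-b=h^0(V^\vee)>0$ and
Proposition \ref{q2} applies. If $b=0$ and $q=1$, Proposition \ref{q1}
applies.

There remains the case $q=0$, $a\leq 2$ and $K_S^2\leq 5\chi-32$. Then
$K_S^2<5\chi-3-14a$, and Lemma \ref{biell} provides an involution $\sigma$.
The quotient $S/\sigma$ has a genus $1$ fibration; let $Y\to\pp^1$ be its
relatively minimal model. The direct image of $\omega_{Y/\pp^1}$ is the
$\sigma$-invariant part of $V$, so $\chi(\calO_Y)=a\in\{1,2\}$. A multiple
fiber of $Y$ would give a multiple fiber of $f$, so there are none. Finally
$10\leq 5\chi-32$ implies $\chi\geq 9$. We conclude by Proposition
\ref{double}.
\end{proof}

For irregular surfaces, the local, the global and the differentiable versions
of our question have the same answer.

\begin{theorem}\label{main2}
Let $S$ be a minimal irregular surface of general type with $K_S^2\geq 10$ and
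nonbirational bicanonical map. The following are equivalent.
\begin{enumerate}
\item $S$ has arbitrarily small deformations with birational bicanonical map.
\item The connected component of the moduli space containing $S$ contains a
surface with birational bicanonical map.
\item There is an orientation preserving diffeomorphism from $S$ to a minimal
surface of general type with birational bicanonical map.
\item $b\leq 1$ and $q=b+1$.
\item $b\leq 1$, and $S$ is the minimal model of either
\begin{itemize}
\item[-] a double cover of an abelian surface fibered over $B$, or of a
product $E\times\pp^1$ with $E$ elliptic, whose branch curve has degree $2$ on
the elliptic fibers, or
\item[-] the pull back of some $S(E,d)$, with $3\leq d\leq 5+b$, by a finite
morphism $B\to X(d)$.
\end{itemize}
\end{enumerate}
If these conditions hold, then for some integer $n\geq 1$ the pair
$(\chi,K_S^2)$ is given by the following table.
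$$
\begin{array}{c|c|c}
d & q=2 & q=1\\ \hline
2 & (n,\,4n) & (n-1,\,4n-8)\\
3 & (n,\,5n) & (n-1,\,5n-8)\\
4 & (2n,\,11n) & (2n-1,\,11n-8)\\
5 & (5n,\,29n) & (5n-1,\,29n-8)\\
6 & (6n,\,36n) & \text{none}
\end{array}
$$
\end{theorem}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, and
$(4)\Rightarrow(1)$ is given by Propositions \ref{q2} and \ref{q1}. The
equivalence $(4)\Leftrightarrow(5)$ and the table follow from Proposition
\ref{xiao} and Lemma \ref{moduli}.

The proof of $(3)\Rightarrow(4)$ is the argument of \cite{C2}. Suppose that
$(4)$ fails, so that $b\geq 2$ or $b=q=1$. Let $S'$ be a minimal surface of
general type, identified with $S$ by an orientation preserving diffeomorphism.
Then $S'$ has a fibration $f':S'\to B'$ with
$f'^*H^1(B',\mathbb Z)=f^*H^1(B,\mathbb Z)$. For $b\geq 2$ this is the
isotropic subspace theorem \cite{C1}, and for $b=q=1$ we take the Albanese
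map.

The class of the fiber generates the image of the cup product on this lattice,
so $F'=\pm F$. By Seiberg--Witten theory $K_{S'}=\pm K_S$ (cf. \cite{FM}).
Hence $K_{S'}\cdot F'=2$, and $S'$ presents the standard case.
\end{proof}

\begin{theorem}\label{main3}
Let $S$ be a minimal regular surface of general type with $K_S^2\geq 10$ and
nonbirational bicanonical map.
\begin{enumerate}
\item If $K_S^2<4\chi-16$, the bicanonical map is nonbirational on the whole
connected component of the moduli space containing $S$. For every
$\chi\geq 7$, this fails for some $S$ with $K_S^2=4\chi-16$.
\item If $K_S^2\leq 5\chi-32$, then $S$ has arbitrarily small deformations
with birational bicanonical map if and only if its canonical image is a curve
or a cone.
\end{enumerate}
\end{theorem}
\begin{proof}
If $K^2<4\chi-16$, Lemma \ref{biell}$(1)$ gives $a\geq 3$ for every genus $2$
fibration with these invariants. By Proposition \ref{stable}, the locus where
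$\varphi_{2K}$ is nonbirational is open in the moduli space. It is also
closed, because $\varphi_{2K}$ is a morphism \cite{R} and birationality onto
the image is an open condition for morphisms.

For the second assertion of $(1)$, take an elliptic $K3$ surface with fiber
$E$ and section $\Gamma$, and let $L=\Gamma+(\chi-3)E$. This divisor is nef
and big, so $|2L|$ is base point free. The double cover branched along a
general member of $|2L|$ is minimal and regular, has a genus $2$ fibration,
and has invariants $\chi$ and $K^2=4\chi-16$. Proposition \ref{double} applies
to it.

Finally, $f_*\omega_S=\calO(a-2)\oplus\calO(c-2)$. So the canonical image is a
curve if $a=1$, a cone if $a=2$, and a smooth scroll if $a\geq 3$. Thus $(2)$
follows from Theorem \ref{main}.
\end{proof}

Every entry of the table in Theorem \ref{main2} with $K^2\geq 10$ occurs,
except for $n=1$ when $q=2$ and $d=4,5$. For $d=2$ one takes double covers of
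$E\times B$ branched along smooth curves of bidegree $(2,2n)$. For $d\geq 3$
one takes a cover $B\to X(d)$ of degree $n$, which exists unless $B$ is
elliptic, $X(d)$ is rational and $n=1$. The resulting surfaces are minimal by
\cite[Lemma 2.1]{CP}. In particular, by Proposition \ref{q2}, the cases
$d=4,5$ give infinitely many components of the moduli space with
$K^2/\chi=11/2$ and $29/5$ whose very general member has no irrational pencil
and has Albanese map of degree $4$ and $5$ respectively.

\end{document}
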